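\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Twin-width of planar graphs is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is NP-complete to decide whether a planar graph has twin-width at most four.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Bonnet, Kim, Thomass\'e and Watrigant~\cite{BonKTW22} defined twin-width
to measure how far a graph is from being reducible to a single vertex by identifying twins
(the definition is given in Section~\ref{sec:notation}).
The algorithmic applications of the parameter, most notably to first order model checking,
require a contraction sequence of small width as a part of the input.
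This makes the complexity of computing twin-width one of the basic problems of the area.

Graphs with twin-width at most one can be recognized in polynomial time~\cite{BonKRTW22},
while Berg\'e, Bonnet and D\'epr\'es~\cite{BerBD22} proved that
recognizing graphs with twin-width at most four is NP-complete, even when the maximum degree is bounded.
On the positive side,
twin-width can be computed with an additive error of one when the feedback edge number is bounded~\cite{BalGR24}, and
Ganian and Rocton~\cite{GanR26} have recently shown that its exact computation is fixed parameter tractable with respect to vertex integrity.

The twin-width of a planar graph can take only a few values:
it is at most $8$ by a result of Hlin\v{e}n\'y and Jedelsk\'y~\cite{HliJ22}, and
Kr\'al' and Lamaison~\cite{KraL22} showed that it can be equal to $7$.
Whether the exact value can be found efficiently has remained open, and other width parameters point in different directions.
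On planar graphs, branchwidth is computable in polynomial time~\cite{SeyT94},
treedepth has recently been shown to be NP-hard under Turing reductions~\cite{Kuh26}, and
the status of treewidth is a long-standing problem.
Berg\'e, Bonnet and D\'epr\'es~\cite{BerBD22} noted that their hardness result holds for subgraphs of bounded powers of the planar grid, and
they suggested that it should extend to planar graphs if their non-planar gadgets can be replaced.
In this paper, we settle the problem:
deciding whether a planar graph has twin-width at most four is NP-complete, even if its maximum degree is at most eleven.
We also show that the problem cannot be solved in time $2^{o(\sqrt{n/\log n})}$ for $n$-vertex planar graphs
unless the Exponential Time Hypothesis (ETH) fails.

Our main tool is the idea behind the lower bound of Kr\'al' and Lamaison~\cite{KraL22}.
They insert a small triangle into each face of a plane skeleton and examine the first contractions of skeleton vertices.
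Such a contraction has little room for additional red edges, so the inserted vertices must have been absorbed by nearby skeleton vertices,
whose red degree then becomes too large.
We apply this argument to a $4$-regular skeleton, which becomes easy to contract as soon as one of its vertices loses a neighbor.
This gives a planar gadget that transmits a signal.
The overall plan of the reduction is taken from~\cite{BerBD22}:
signals travel along long wires, each choice stays locked until a signal returns to it, and a long subdivision is left at the end.
Our gadgets are different, and we release each lock locally, so that no two wires need to cross.
The choices are viewed as orientations of edges, in the spirit of the constraint logic of Hearn and Demaine~\cite{HeaD05}.

\section{Notation}
\label{sec:notation}

A \emph{trigraph} is a graph whose edges are colored black and red, and a graph is regarded as a trigraph with black edges only.
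The \emph{degree} of a vertex counts edges of both colors, and its \emph{red degree} counts the red ones.
The \emph{contraction} of two vertices $a$ and $b$, which need not be adjacent,
replaces them with one vertex adjacent to all their other neighbors;
the edge to a neighbor $z$ is black if both $az$ and $bz$ were black edges, and it is red otherwise.
We speak of a \emph{$k$-contraction} if all red degrees in the resulting trigraph are at most $k$.
The \emph{twin-width} of a graph is the least $k$ for which $k$-contractions can reduce it to a single vertex.
Note that a contraction does not increase the degree of any of the remaining vertices.

If a trigraph $H$ arises from a graph $G$ by contractions,
then the vertices of $H$ correspond to the \emph{parts} of a partition of $V(G)$.
Two parts are adjacent if $G$ has an edge between them, and they are joined by a black edge if $G$ has all edges between them.
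We write $[x]$ for the part containing a vertex $x$ of $G$, and we say that $x$ is \emph{untouched} if $[x]=\{x\}$.
For $K\subseteq V(G)$, a \emph{$K$-part} is a part containing a vertex of $K$, and
$K$ is \emph{separated} in $H$ if no part contains two vertices of $K$.

We need two known results.
Call a CNF formula \emph{admissible} if its variable-clause incidence graph is planar,
each clause consists of two or three literals of distinct variables, and
each variable has exactly two positive occurrences and one negative occurrence.
The following is a standard form of a theorem of Lichtenstein~\cite{Lic82}, also see~\cite{DahJPSY94}.

\begin{proposition}
\label{prop:sat}
There is a polynomial time algorithm that, given a $3$-CNF formula with $m$ clauses,
either decides its satisfiability or outputs an equisatisfiable admissible formula with $O(m^2)$ clauses.
\end{proposition}

Indeed, Lichtenstein's reduction yields a planar formula with $O(m^2)$ clauses of size at most three.
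One eliminates unit clauses and variables occurring only once,
replaces each variable with one copy for each of its occurrences, links the copies by a cycle of implications following the embedding, and
negates copies where needed.

The second result is due to Berg\'e, Bonnet and D\'epr\'es~\cite[Section 3]{BerBD22}.

\begin{proposition}
\label{prop:subdiv}
Let $H$ be a trigraph obtained from a graph with at most $M$ vertices and maximum degree at most four
by subdividing each edge at least $2\lceil\log_2 M\rceil-1$ times and coloring the edges arbitrarily.
Then $H$ can be reduced to a single vertex by $4$-contractions.
\end{proposition}

\section{Construction and analysis}
\label{sec:main}

Fix an admissible formula $\varphi$ together with a plane embedding of its incidence graph $I$.
We build a planar graph $G_\varphi$ and prove that its twin-width is at most four if and only if $\varphi$ is satisfiable.

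\subsection{Construction}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.95,
  every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.2mm,font=\scriptsize}]
\foreach \i in {0,...,4}{
  \node (A\i) at ({72*\i-36}:0.85) {$A_{\i}$};
  \node (C\i) at ({72*\i+36}:3.3) {$C_{\i}$};
  \node (D\i) at ({72*\i}:4.9) {$D_{\i}$};}
\foreach \i in {1,...,4}{\node (B\i) at ({72*\i}:1.65) {$B_{\i}$};}
\foreach \j in {0,...,9}{\node (E\j) at ({36*\j-18}:2.6) {$E_{\j}$};}
\node (s) at (0:1.3) {$s$};
\node (t) at (0:2.0) {$t$};
\foreach \x/\y/\z in {A0/A1/s,A1/A2/B1,A2/A3/B2,A3/A4/B3,A4/A0/B4,%
  E0/E1/t,E2/E3/B1,E4/E5/B2,E6/E7/B3,E8/E9/B4,%
  E1/E2/C0,E3/E4/C1,E5/E6/C2,E7/E8/C3,E9/E0/C4,%
  D0/D1/C0,D1/D2/C1,D2/D3/C2,D3/D4/C3,D4/D0/C4}
  {\draw (\x)--(\y)--(\z)--(\x);}
\end{tikzpicture}
\end{center}
\caption{The skeleton of a block.}
\label{fig:block}
\end{figure}

The line graph of the dodecahedron has the vertices $A_i,B_i,C_i,D_i$ for $i\in\mathbb Z_5$ and $E_j$ for $j\in\mathbb Z_{10}$,
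and it is the union of the twenty edge-disjoint triangles
\[A_iA_{i+1}B_i,\qquad B_iE_{2i}E_{2i+1},\qquad C_iE_{2i+1}E_{2i+2},\qquad C_iD_iD_{i+1}.\]
It is planar and $4$-regular, it has no other triangles, and it has no $4$-cycles since the dodecahedron has girth five.
Split $B_0$ into a vertex $s$ adjacent to $A_0$ and $A_1$ and a vertex $t$ adjacent to $E_0$ and $E_1$, as in Figure~\ref{fig:block}.
The vertices $s$ and $t$ lie on a common face, their distance is at least four, and
they are swapped by an automorphism (because every edge of the dodecahedron is reversed by an automorphism).

Following~\cite{KraL22}, we \emph{fill} a triangular face by inserting a new triangle into it and
joining the three new vertices to the three vertices of the face by a matching.
The new vertices form the \emph{prism} of the face.
A \emph{block} with \emph{ends} $s$ and $t$ is the graph in Figure~\ref{fig:block} with all twenty triangles filled.
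A \emph{wire} consists of $N$ blocks in series, consecutive blocks sharing an end; the integer $N\ge 3$ is fixed below.

A \emph{network} is a plane loopless multigraph whose nodes are of three kinds:
\emph{ports}, which have degree one, \emph{joints}, which have degree two or three, and \emph{junctions}, which have degree three.
The \emph{realization} of a network is the plane graph obtained as follows:
\begin{itemize}
\item replace each edge with a wire,
\item at each joint, identify the ends of the wires meeting there, and
\item at each junction, join the ends of the three wires by a triangle and fill this triangle.
\end{itemize}
We refer to the edges of a network as wires, and we regard its ports and joints as vertices of the realization.
The vertices of the realization that are not in prisms are its \emph{skeleton} vertices.
A \emph{cap} consists of a junction and a joint of degree two, called the \emph{tip}, that are joined by two wires.

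\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.95,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\scriptsize},
  j/.style={rectangle,fill=black,inner sep=2.6pt},
  w/.style={line width=1.8pt}]
\node[v] (g) at (0,5) {$g_e$};
\node[j,label=below:{\scriptsize $r$}] (r) at (0,4.2) {};
\node[j,label=left:{\scriptsize $r_1$}] (r1) at (-1.4,3.6) {};
\node[j,label=right:{\scriptsize $r_2$}] (r2) at (1.4,3.6) {};
\foreach \i/\x in {1/-2.1,2/-0.7,3/0.7,4/2.1}{
  \node[j] (c\i) at (\x,2.9) {};
  \node[v] (l\i) at (\x,1.9) {$\ell_{\i}$};
  \draw[w] (c\i) to[bend left=40] (l\i);
  \draw[w] (c\i) to[bend right=40] (l\i);}
\node[v] (yv) at (-1.4,0.95) {$y_v$};
\node[v] (y) at (0,0.95) {$y$};
\node[v] (yw) at (1.4,0.95) {$y_w$};
\node[v] (uv) at (-0.7,0) {$u_v$};
\node[v] (uw) at (0.7,0) {$u_w$};
\draw[w] (-3.2,5)--(g)--(3.2,5) (g)--(r) (r)--(r1) (r)--(r2)
  (r1)--(c1) (r1)--(c2) (r2)--(c3) (r2)--(c4) (uv)--(-3.2,0) (uw)--(3.2,0);
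\draw (l1)--(yv)--(l2)--(y)--(l3)--(yw)--(l4) (yv)--(uv)--(y)--(uw)--(yw);
\node at (-3.3,2.5) {$T_v$};
\node at (3.3,2.5) {$T_w$};
\begin{scope}[xshift=4.8cm,yshift=2.5cm]
\node[v] (u) at (2.55,1.8) {$u$};
\node[v] (up) at (2.55,-1.8) {$u'$};
\foreach \i in {0,...,6}{
  \node[v] (m\i) at ({0.85*\i},0) {$m_{\i}$};
  \draw (u)--(m\i)--(up);}
\node[j] (cc) at (5.9,0) {};
\node[v,minimum size=2.5mm] (tip) at (6.7,0) {};
\draw[w] (m0)--(m1)--(m2)--(m3)--(m4)--(m5)--(m6)--(cc);
\draw[w] (cc) to[bend left=45] (tip);
\draw[w] (cc) to[bend right=45] (tip);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The lock and the switch of an edge $e=vw$ (left), and the clamp of an input $u$ (right).
         Bold lines are wires, thin lines are edges, and squares are junctions.}
\label{fig:gadgets}
\end{figure}

We next describe the \emph{main network}; see Figure~\ref{fig:gadgets}.
Choose a side of each edge of $I$ in such a way that, at each variable,
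the chosen sides of the two positive edges face away from the angle between these two edges.
For each edge $e=vw$ of $I$, place two ports $u_{e,v}$ and $u_{e,w}$ on $e$, close to $v$ and $w$ respectively,
and place a joint $g_e$ on the chosen side of $e$.
The ports of the main network are called \emph{inputs}.
The rest of the network consists of the following pieces.
\begin{itemize}
\item Each vertex $v$ of $I$ is replaced with a plane tree $T_v$ whose inner nodes have degree three and
      whose leaves are the nodes $u_{e,v}$ and $g_e$ for the edges $e$ incident with $v$.
      If $v$ is a clause, all inner nodes are junctions.
      If $v$ is a variable, its two positive inputs are consecutive in the cyclic order of the leaves, and
      we choose $T_v$ so that they have a common neighbor $h_v$.
      The node $h_v$ is a joint, and the other inner nodes are junctions.
\item Each edge $e=vw$ of $I$ has a \emph{lock}, which is drawn between $g_e$ and $e$.
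      The lock consists of a wire from $g_e$ to a junction $r$, wires from $r$ to two junctions $r_1$ and $r_2$,
      two further wires from each of $r_1$ and $r_2$, and four caps at the ends of these four wires.
      The tips of the caps are $\ell_1,\ell_2,\ell_3,\ell_4$, in the order from $v$ to $w$.
\end{itemize}
Let $M$ be the number of nodes of the main network, and set $N=2\lceil\log_2 M\rceil+1$.
When the edge $e=vw$ is clear from the context, we write $u_v$ and $u_w$ for its two inputs.

The graph $G_\varphi$ arises from the realization of the main network by the following modifications.
\begin{itemize}
\item For each edge $e=vw$ of $I$, add a \emph{switch}, which is formed by
      a vertex $y$ adjacent to $u_v,u_w,\ell_2,\ell_3$,
      a vertex $y_v$ adjacent to $u_v,\ell_1,\ell_2$, and
      a vertex $y_w$ adjacent to $u_w,\ell_3,\ell_4$.
\item For each input $u$, delete the prism vertex adjacent to $u$.
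\item For each input $u$, add a \emph{clamp}.
      Take the realization of the network formed by a path through a port $m_0$ and joints $m_1,\ldots,m_6$ that ends at the junction of a cap.
      Add a new vertex $u'$, and join both $u$ and $u'$ to each of $m_0,\ldots,m_6$.
\end{itemize}
Each clamp meets the rest of the graph only at its input, so it can be drawn in any face incident with the input.
Hence, $G_\varphi$ is planar.
Its inputs have degree eleven and its other vertices have degree at most nine.
If $\varphi$ has $m$ clauses, then $G_\varphi$ has $O(m\log m)$ vertices, and it can be constructed in polynomial time.

The gadgets are designed to behave as follows.
A wire can be contracted to a path once one of its ends has only one neighbor outside the wire.
This collapse passes through a junction from any wire to the other two, while it passes through a joint only when all wires but one have collapsed.
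A switch can start a collapse at either of its two inputs, but not at both as long as its lock stands.
Finally, a clamp makes the edges at its input red as soon as the input is touched.

\subsection{Upper bound}

We begin by showing how to contract the skeleton of a block.

\begin{lemma}
\label{lm:table}
Consider the graph in Figure~\ref{fig:block} with an additional vertex $\lambda$ adjacent to $s$.
The vertices other than $\lambda$ and $t$ can be contracted to a single vertex in such a way that no vertex ever has degree larger than four.
\end{lemma}

\begin{proof}
Table~\ref{tab:block} lists the contractions together with the neighbors of each new vertex.
Each new vertex has at most four neighbors, and the degrees of the other vertices do not increase.
\end{proof}

\begin{table}
\[
\begin{array}{r|l|l@{\qquad\quad}r|l|l}
 & \mbox{step} & \mbox{neighbors} & & \mbox{step} & \mbox{neighbors}\\
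\hline
1 & s\to A_0 & \lambda,A_1,A_4,B_4 & 16 & D_3\to C_3 & B_3,D_2,D_4,E_9\\
2 & A_1\to B_1 & A_0,A_2,E_2,E_3 & 17 & B_3\to D_2 & A_0,B_1,C_3,D_1\\
3 & A_2\to B_2 & A_3,B_1,E_4,E_5 & 18 & B_1\to D_2 & A_0,C_3,D_1,E_2\\
4 & A_3\to B_3 & A_4,B_2,E_6,E_7 & 19 & C_3\to A_0 & \lambda,D_2,D_4,E_9\\
5 & A_4\to A_0 & \lambda,B_1,B_3,B_4 & 20 & D_1\to E_2 & C_0,D_0,D_2,E_1\\
6 & B_4\to E_9 & A_0,C_4,E_0,E_8 & 21 & D_2\to A_0 & \lambda,D_4,E_2,E_9\\
7 & E_8\to C_3 & D_3,D_4,E_7,E_9 & 22 & C_0\to E_2 & A_0,D_0,E_1\\
8 & E_7\to B_3 & A_0,B_2,C_3,E_6 & 23 & D_4\to C_4 & A_0,D_0,E_0,E_9\\
9 & E_6\to E_5 & B_2,B_3,C_2,E_4 & 24 & E_9\to C_4 & A_0,D_0,E_0\\
10 & E_5\to B_2 & B_1,B_3,C_2,E_4 & 25 & D_0\to C_4 & A_0,E_0,E_2\\
11 & E_4\to E_3 & B_1,B_2,C_1,E_2 & 26 & C_4\to A_0 & \lambda,E_0,E_2\\
12 & E_3\to B_1 & A_0,B_2,C_1,E_2 & 27 & E_2\to A_0 & \lambda,E_0,E_1\\
13 & C_2\to D_2 & B_2,C_1,D_1,D_3 & 28 & E_1\to E_0 & A_0,t\\
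14 & C_1\to D_2 & B_1,B_2,D_1,D_3 & 29 & E_0\to A_0 & \lambda,t\\
15 & B_2\to D_2 & B_1,B_3,D_1,D_3 & & &
\end{array}
\]
\caption{The contractions used in Lemma~\ref{lm:table}.
         The step $a\to b$ contracts $a$ and $b$ to a vertex that keeps the name $b$.}
\label{tab:block}
\end{table}

The next four lemmas concern a trigraph obtained from $G_\varphi$ by $4$-contractions.
A block or a series of blocks is \emph{intact} if all its vertices, possibly except for its two ends, are untouched.
A set of edges is \emph{harmless} if coloring all of them red leaves the maximum red degree at most four.
Since the ends of a block are symmetric, either of them can play the role of $s$.
The arguments are not affected by the missing prism vertex at an input.

\begin{lemma}
\label{lm:prisms}
Let $B$ be an intact block with ends $s$ and $t$ such that $t$ is untouched and has red degree at most two.
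Suppose that $[s]$ has one neighbor outside $B$, or that $s$ is untouched and has two such neighbors,
and that the edges to these neighbors are harmless.
Then $4$-contractions can merge each prism of $B$ into a vertex of its triangle different from $t$.
\end{lemma}

\begin{proof}
The dodecahedron with an edge removed is connected.
Hence, the triangles of the skeleton of $B$ can be ordered as $\Delta_1,\ldots,\Delta_{20}$ so that
$\Delta_1$ contains $x_1=s$ and each $\Delta_i$ with $i>1$ shares a vertex $x_i$ with an earlier triangle.
Note that $x_i\ne t$.
For $i=1,\ldots,20$, contract the prism of $\Delta_i$ to a single vertex, and contract this vertex with $[x_i]$.

The parts contained in a prism have degree at most three.
Once $[x_i]$ has received the prism of $\Delta_i$, no prism is adjacent to it, and so its degree is at most four.
In particular, the vertices of a triangle that has not been processed yet are untouched, possibly except for $s$.
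Consider an untouched skeleton vertex of $B$ other than $s$.
Each triangle of $B$ containing it contributes at most two to its red degree:
the other two vertices if the triangle has been processed, and $[s]$ and a part of the prism otherwise.
So, its red degree is at most four; this includes the vertex $t$, which lies in one triangle of $B$ only.
Finally, before $[s]$ receives its prism, it either has degree at most four or it is untouched and has red degree at most three.
\end{proof}

Combining the two lemmas, we can turn a wire into a path.

\begin{lemma}
\label{lm:wire}
Let $W$ be an intact series of $k$ blocks with ends $s$ and $t$ such that $t$ is untouched and has red degree at most two.
Suppose that $[s]$ has only one neighbor $\lambda$ outside $W$ and that the edge to $\lambda$ is harmless.
Then $4$-contractions can turn $W-t$ into $k$ vertices of degree two that form a path between $\lambda$ and $t$.
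\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lm:prisms} and~\ref{lm:table} to the blocks one by one, starting at $s$.
The far end of the current block stays untouched and gains at most two red edges.
When the block is finished, its far end has only one neighbor in it, and the edge to this neighbor is red.
So, the lemmas apply to the next block.
\end{proof}

We say that $W$ has been \emph{collapsed} from $s$ towards $t$.
If two wires have been collapsed towards a joint of degree three,
we can contract the last vertices of the two paths, which creates a vertex of degree three.
The joint then has only one neighbor outside its third wire, and Lemma~\ref{lm:wire} can be applied to that wire.
At a junction, one collapsed wire is enough.

\begin{lemma}
\label{lm:junction}
Suppose that a wire has been collapsed towards a junction whose triangle and prism are untouched.
Suppose that the other two wires at the junction are intact, and that their far ends, which may coincide,
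are untouched and have red degree at most one.
Then $4$-contractions can collapse both wires towards their far ends and
replace the junction with a vertex of degree three where the three paths meet.
This vertex absorbs at most one vertex of each path.
\end{lemma}

\begin{proof}
Let $z_1z_2z_3$ be the triangle of the junction, where $z_1$ is the end of the collapsed wire, and
let $\lambda$ be the last vertex of the path left by this wire.
Contract the prism of the junction to a single vertex and then with $z_1$.
The vertex $z_2$ now has two neighbors outside its block, and we remove the prisms of this block using Lemma~\ref{lm:prisms}.
Next, contract $[z_1]$ and $[z_2]$ to a vertex $X$.
Its neighbors are $\lambda$, $z_3$ and two vertices of the block of $z_2$.

The only neighbor of $z_3$ outside its wire is $X$, so we can collapse this wire by Lemma~\ref{lm:wire}.
Both $[z_3]$ and $\lambda$ then have degree two and are adjacent to $X$.
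Their contraction creates a vertex of degree three, which is the only neighbor of $X$ outside the block of $z_2$.
We finish this block by Lemma~\ref{lm:table} and the remaining $N-1$ blocks of its wire by Lemma~\ref{lm:wire};
the far end of the wire has red degree at most two at that point.
\end{proof}

The last auxiliary lemma removes a clamp.

\begin{lemma}
\label{lm:unclamp}
Suppose that an input $u$ and all vertices of its clamp are untouched,
that $u$ has at most three neighbors outside the clamp, and that the edges to these neighbors are harmless.
Then $4$-contractions can merge the whole clamp into $u$.
\end{lemma}

\begin{proof}
Contract $u$ and $u'$ to a vertex $U$.
The edges from $U$ to $m_0,\ldots,m_6$ are black, so $U$ has red degree at most three.
Collapse the wire from $m_0$ towards $m_1$ by Lemma~\ref{lm:wire},
contract the resulting path to a single vertex, and contract this vertex with $m_1$.
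The part $[m_1]$ has degree four, and $U$ is its only neighbor outside the next wire.
Continue in the same way up to $m_6$, collapse the wire from $m_6$, and apply Lemma~\ref{lm:junction} to the cap.
During this process, $U$ has at most one red neighbor in the clamp.
What remains of the clamp is a path ending in a cycle, and it is attached to $U$ by a single edge.
We contract its edges one by one, starting with the cycle, and finally contract the last vertex with $U$.
\end{proof}

We can now prove the first of the two implications.

\begin{lemma}
\label{lm:upper}
If $\varphi$ is satisfiable, then the twin-width of $G_\varphi$ is at most four.
\end{lemma}

\begin{proof}
Fix a satisfying assignment.
Direct an edge of $I$ towards its clause if the corresponding literal is true, and towards its variable otherwise.
We proceed in four stages.

First, for each edge $e=vw$ with head $v$, contract $y$ and $y_v$ to a vertex $Y$.
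By symmetry, we assume that the tips adjacent to $y_v$ are $\ell_1$ and $\ell_2$.
The red neighbors of $Y$ are $u_w$, $\ell_1$ and $\ell_3$, and its black neighbors are $u_v$ and $\ell_2$.

In the second stage, we select the negative input of each true variable, both positive inputs of each false variable, and
one input of each clause that corresponds to a true literal.
Each selected input lies at the head of its edge.
So, its neighbors outside the clamp are $Y$ and two vertices of its block.
We remove its clamp by Lemma~\ref{lm:unclamp}, which raises the red degree of $Y$ to four, and we collapse its wire by Lemma~\ref{lm:wire}.
At a false variable $v$, two wires have now been collapsed towards the joint $h_v$, and we collapse the third one as described after Lemma~\ref{lm:wire}.
Lemma~\ref{lm:junction} then spreads the collapse through all junctions of all trees $T_v$.
Its assumption on the far ends holds, since an input has at most one red edge, which leads to $Y$, and
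a joint $g_e$ has at most one red edge before the second wire is collapsed towards it.
At the end of this stage, all wires of the trees $T_v$ are collapsed except for those at the positive inputs of true variables.

In the third stage, we process the edges $e=vw$ of $I$, keeping the notation from the first stage.
Two wires have been collapsed towards $g_e$.
We collapse the third one, and then the whole lock by Lemma~\ref{lm:junction};
note that each tip has at most one red edge before its cap is collapsed.
The tips stay untouched, so the edge between $Y$ and $\ell_2$ stays black.
Let $r$, $r_1$ and $r_2$ also denote the vertices that have replaced the three junctions with these names.
We now shorten the paths leading from $r$ towards the tips and the four cycles through the tips.
We do so by contracting edges not incident with the tips, without creating a vertex of degree larger than three,
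until only the edges $rr_1$, $rr_2$, $r_1\ell_1$, $r_1\ell_2$, $r_2\ell_3$ and $r_2\ell_4$ remain.
We then contract the following pairs, in this order:
\[\ell_1\mbox{ and }\ell_2,\qquad \ell_3\mbox{ and }\ell_4,\qquad r_1\mbox{ and }r_2,\qquad
  [\ell_1]\mbox{ and }[\ell_3],\qquad Y\mbox{ and }y_w.\]
Each of the five new vertices has degree at most three, and the degree of $Y$ drops to four with the first of these contractions.
The switch is now a single vertex adjacent to $[u_v]$, to $[u_w]$ and to the end of a path coming from $g_e$.

In the last stage, each input that has not been selected has at most three neighbors outside its clamp, and the edges to them are harmless.
We remove the remaining clamps by Lemma~\ref{lm:unclamp}.
For each true variable $v$, we then collapse the wires from the two positive inputs towards $h_v$,
which has red degree at most two before each of these collapses.

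The resulting trigraph is a subdivision of a cubic graph.
This graph has one vertex for each inner node of each tree $T_v$ and two vertices for each edge of $I$, so it has at most $M$ vertices.
Each of its edges contains the path left by a wire, and at most the first and the last of the $N$ vertices of this path belong to vertices of degree three.
Hence, each edge is subdivided at least $N-2=2\lceil\log_2 M\rceil-1$ times, and Proposition~\ref{prop:subdiv} completes the proof.
\end{proof}

\subsection{Lower bound}

We now turn to arbitrary sequences of $4$-contractions of $G_\varphi$.
A set of wires of the main network, or of the network of one clamp, is \emph{closed}
if it contains zero or three wires at each junction, and zero, two or three wires at each joint.
The \emph{skeleton} of a closed set is the set $K$ of the skeleton vertices of its wires.
The following properties are immediate from the construction.
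\begin{itemize}
\item[(P1)] The graph $G_\varphi[K]$ has no $4$-cycle.
            Each port in $K$ has exactly two neighbors in $K$, and these are adjacent.
            Every other vertex of $K$ has at least four neighbors in $K$.
\item[(P2)] The ports and joints in $K$ are pairwise at distance at least three in $G_\varphi[K]$.
\item[(P3)] Each triangle of $G_\varphi[K]$ has a prism, which lacks a vertex only if the triangle contains an input.
            A prism vertex is adjacent to one vertex of its triangle, to the other vertices of its prism, and to nothing else.
\end{itemize}

Consider a contraction that transforms a trigraph $H$ into a trigraph $H'$.
A port in $K$ is \emph{secure} with respect to $K$ and this contraction if one of the following holds:
\begin{itemize}
\item[(a)] the port is untouched in $H'$,
\item[(b)] the port is an input $u$, and the part $[u]$ of $H$ contains $u'$ and has two neighbors that are not $K$-parts, or
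\item[(c)] the port is the vertex $m_0$ of the clamp of an input $u$, and both $u$ and $u'$ are untouched in $H$.
\end{itemize}
The next lemma says that a skeleton can start to be contracted only when one of its ports is not secure.
The second half of its proof is the argument that we adapt from~\cite{KraL22}.

\begin{lemma}
\label{lm:rigid}
Let $K$ be the skeleton of a closed set, let $H$ be obtained from $G_\varphi$ by $4$-contractions, and
let $H'$ be obtained from $H$ by one more $4$-contraction.
If $K$ is separated in $H$ and all ports in $K$ are secure, then $K$ is separated in $H'$.
\end{lemma}

\begin{proof}
Suppose that the contraction merges $[a]$ and $[b]$ to a part $X$, where $a$ and $b$ are distinct vertices of $K$.
Square brackets refer to parts of $H$ throughout the proof.
A port that is touched in $H'$ satisfies (b) or (c), and so its part has two neighbors that are not $K$-parts:
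those from (b), or $\{u\}$ and $\{u'\}$ from (c).
We call them its \emph{supports}.
For a vertex $x\in K$ that is touched in $H'$,
let $S(x)$ consist of the parts of the neighbors of $x$ in $K$ and, if $x$ is a port, of its two supports.
By (P1), we have $|S(x)|\ge 4$.

Observe that if $a$ is a port, and $b$ is a port or is at distance at most two from $a$ in $G_\varphi[K]$,
then both supports of $a$ are red neighbors of $X$.
Indeed, in the case (b), the part $X$ contains $u'$ and $b$, and these two vertices have no common neighbor.
In the case (c), the vertex $a=m_0$ is the only port in $K$, and neither $u$ nor $u'$ is adjacent to $b$ by (P2).

Each vertex of $K\setminus\{a,b\}$ adjacent to exactly one of $a$ and $b$ yields a different red neighbor of $X$, and
$a$ and $b$ have at most one common neighbor in $K$ by (P1).
Assume first that $a$ and $b$ do not lie in a common triangle of $G_\varphi[K]$.
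If neither of them is a port, we get at least $3+3$ red neighbors of $X$.
If one of them, say $a$, is a port, then $a$ and $b$ are not adjacent, and there are three possibilities:
\begin{itemize}
\item $b$ is not a port and has no common neighbor with $a$ in $K$, and we get at least $2+4$ red neighbors,
\item $b$ has a common neighbor with $a$ in $K$, and we get at least $1+3$ red neighbors and the two supports of $a$, or
\item $b$ is a port, and we get $2+2$ red neighbors and the two supports of $a$.
\end{itemize}
None of this is possible, so $G_\varphi[K]$ contains a triangle $abc$.

At most one of $a$ and $b$ is a port.
The sets $S(a)\setminus\{[b],[c]\}$ and $S(b)\setminus\{[a],[c]\}$ are therefore disjoint.
Each of them has at least two elements, and all these elements are red neighbors of $X$.
Hence, $X$ has no other red neighbor, and in particular the edge between $X$ and $[c]$ is black.
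It follows that neither $a$ nor $b$ is an input $u$, since $X$ would then contain $u'$, which is not adjacent to $c$.
By (P3), the prism of $abc$ contains a neighbor $\alpha$ of $a$ and a neighbor $\beta$ of $b$.

We now locate the vertex $\alpha$.
It is not in $X$, since it is not adjacent to $c$.
As it is adjacent to $a$ and not to $b$, the part $[\alpha]$ is a red neighbor of $X$.
This part is not a support of $a$ or $b$, because such supports can only be the parts $\{u\}$ and $\{u'\}$ from (c).
So, $[\alpha]=[x]$ for a vertex $x\in K\setminus\{a,b,c\}$ adjacent to exactly one of $a$ and $b$.
In particular, $x$ is touched and $S(x)$ is defined.
Every element of $S(x)$ other than $[a]$ is a red neighbor of $[x]$ in $H$:
this holds for the $K$-parts because $a$ is the only neighbor of $\alpha$ in $K$, and
for the supports because $\alpha$ and $x$ have no common neighbor outside $K$ by (P3).
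If $x$ were adjacent to $b$, then $[a]$ would not be in $S(x)$, and it would be a fifth red neighbor of $[x]$ in $H$,
as $a$ is adjacent to $\alpha$ and not to $x$.
Hence, $x$ is adjacent to $a$ and not to $b$.

By symmetry, $[\beta]=[z]$ for a vertex $z\in K\setminus\{a,b,c\}$ that is adjacent to $b$ and not to $a$.
The vertices $x$ and $z$ are distinct, and they are not adjacent, as $axzb$ would be a $4$-cycle.
Since $\alpha$ and $\beta$ are adjacent, the parts $[x]$ and $[z]$ are joined by a red edge.
So, the red neighbors of $[x]$ in $H'$ include at least three elements of $S(x)\setminus\{[a]\}$, the part $X$ and the part $[z]$.
These five parts are distinct, which is a contradiction.
\end{proof}

Our first application of Lemma~\ref{lm:rigid} shows that clamps serve their purpose.

\begin{lemma}
\label{lm:clamp}
Let $u$ be an input.
In every sequence of $4$-contractions of $G_\varphi$,
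the first contraction involving $u$ or $u'$ is the contraction of $\{u\}$ and $\{u'\}$.
\end{lemma}

\begin{proof}
Let $K$ be the skeleton of the set of all wires of the clamp of $u$.
Its only port $m_0$ is secure as long as $u$ and $u'$ are untouched.
By Lemma~\ref{lm:rigid}, the vertices $m_0,\ldots,m_6$ lie in seven different parts just before the contraction in question.
Suppose that this contraction merges $\{u\}$ or $\{u'\}$ with a part $F$ containing a vertex $x\notin\{u,u'\}$.
The part $F$ contains at most one of $m_0,\ldots,m_6$, and $x$ is adjacent to at most one of them.
The parts of the remaining five are red neighbors of the new part, which is impossible.
\end{proof}

The next lemma describes where the vertices of a switch can be while its lock stands.

\begin{lemma}
\label{lm:switch}
Let $e=vw$ be an edge of $I$, and let $K$ be the skeleton of a closed set such that $u_v,\ell_1,\ldots,\ell_4\in K$.
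Let $H$ be obtained from $G_\varphi$ by $4$-contractions, and suppose that $K$ is separated in $H$.
\begin{itemize}
\item[(i)] If $u_w\in K$ or $[y]=[y_w]$, then neither $[y]$ nor $[y_v]$ is a $K$-part.
\item[(ii)] If $[y]=[y_w]$, then $[y]\ne[y_v]$.
\end{itemize}
The same holds with the roles of $v$ and $w$ exchanged.
\end{lemma}

\begin{proof}
Suppose that a set $Q\subseteq\{y,y_v,y_w\}$ is contained in $[x]$ for some $x\in K$, and
let $Z$ be the set of vertices of $K$ with a neighbor in $Q$.
Each vertex of $K\setminus\{x\}$ that either lies in $Z$ or is adjacent to $x$, but not both, yields a red neighbor of $[x]$.
The set $Z$ consists of ports and joints, so (P2) implies that at most one of its vertices is equal or adjacent to $x$,
and that none is adjacent to $x$ if $x$ is a port.
Hence, the red degree of $[x]$ is at least $3+(|Z|-1)$ if $x$ is not a port, and at least $2+|Z\setminus\{x\}|$ if $x$ is a port.
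We conclude that $|Z|\le 3$, with equality only if $x$ is a port contained in $Z$.

If $u_w\in K$, then $Q=\{y\}$ gives $Z=\{u_v,u_w,\ell_2,\ell_3\}$.
If $[y]=[y_w]$, then $Q=\{y,y_w\}$ gives $Z\supseteq\{u_v,\ell_2,\ell_3,\ell_4\}$.
In both cases, $[y]$ is not a $K$-part.
The set $Q=\{y_v\}$ gives $Z=\{u_v,\ell_1,\ell_2\}$, so the only $K$-part that could contain $y_v$ is $[u_v]$.
However, $[u_v]$ would then have five red neighbors: the parts of the two neighbors of $u_v$ in $K$, and $[\ell_1]$, $[\ell_2]$ and $[y]$.
This proves (i).

Finally, suppose that $y$, $y_v$ and $y_w$ lie in the same part, which is not a $K$-part by (i).
Each of the vertices $u_v,\ell_1,\ldots,\ell_4$ is adjacent to some but not all of $y$, $y_v$ and $y_w$.
So, this part has five red neighbors, and (ii) follows.
\end{proof}

We have all the ingredients for the second implication.

\begin{lemma}
\label{lm:lower}
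If the twin-width of $G_\varphi$ is at most four, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
We define certain closed sets of wires of the main network, which we call \emph{constraints}.
A clause $v$ has one constraint, formed by the wires of $T_v$ and the locks of the edges incident with $v$.
A variable $v$ has two constraints.
Each of them is formed by the locks of the three edges incident with $v$ and
by all wires of $T_v$ except for the wire between $h_v$ and one of the two positive inputs.
So, the ports of the constraint of a clause are all its inputs, and
the ports of a constraint of a variable are its negative input and one of its positive inputs.
Observe that every union of constraints is closed, and that if it contains an input of an edge, then it contains the lock of this edge.

Fix a sequence of $4$-contractions reducing $G_\varphi$ to a single vertex.
We follow the sequence and maintain a family of \emph{active} constraints such that the skeleton $K$ of their union is separated.
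Initially, all constraints are active.
Suppose that the next contraction, which transforms $H$ into $H'$, merges two $K$-parts.
By Lemma~\ref{lm:rigid}, some input $u_{e,v}\in K$ is not secure.
We say that $v$ \emph{claims} the edge $e$, we deactivate all constraints containing $u_{e,v}$, and we update $K$.
This is repeated until the contraction no longer merges two $K$-parts, and then we move to the next contraction.
Since the sequence ends with a single vertex, every constraint is eventually deactivated.

We show that no edge $e=vw$ is claimed by both its ends.
Consider the moment when $v$ claims $e$.
The input $u_v$ is touched in $H'$, since it is not secure.
The current contraction merges two $K$-parts, so it is not the contraction of $\{u_v\}$ and $\{u'_v\}$.
Hence, Lemma~\ref{lm:clamp} implies that the part $[u_v]$ of $H$ already contains $u'_v$.
As $u_v$ is not secure, at most one neighbor of $[u_v]$ in $H$ is not a $K$-part.
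Both $y$ and $y_v$ are adjacent to $u_v$, and so Lemma~\ref{lm:switch} yields the following for the trigraph $H$:
\begin{itemize}
\item[(1)] if $u_w\in K$, then $[y]=[y_v]$, and
\item[(2)] $[y]\ne[y_w]$.
\end{itemize}
Suppose that $w$ claims $e$ later than $v$.
Since the set $K$ only shrinks, it contains $u_w$ when $v$ claims $e$, and so $y$ and $y_v$ lie in the same part from then on by (1).
This contradicts (2) applied to the claim made by $w$.

Set a variable to be true if it claims its negative edge, and false otherwise.
Consider a clause.
Its constraint is deactivated, so the clause claims an edge $e$, and the variable $v$ incident with $e$ does not claim $e$.
If $e$ is the negative edge of $v$, then $v$ is false.
If $e$ is a positive edge, then the constraint of $v$ containing $u_{e,v}$ must have been deactivated because of its other port;
so $v$ claims its negative edge and is true.
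In both cases, the literal corresponding to $e$ satisfies the clause.
\end{proof}

Our main result follows by putting the two bounds together.

\begin{theorem}
\label{thm:main}
It is NP-complete to decide whether a planar graph with maximum degree at most eleven has twin-width at most four.
Moreover, unless the ETH fails, no algorithm solves this problem for $n$-vertex graphs in time $2^{o(\sqrt{n/\log n})}$.
\end{theorem}

\begin{proof}
The problem is in NP, as a sequence of contractions can be verified in polynomial time.
Given a $3$-CNF formula with $m$ clauses, we apply Proposition~\ref{prop:sat}.
Unless this already decides the formula, we get an admissible formula $\varphi$ with $O(m^2)$ clauses.
The graph $G_\varphi$ is planar, it has maximum degree eleven and $n=O(m^2\log m)$ vertices, and it can be constructed in polynomial time.
By Lemmas~\ref{lm:upper} and~\ref{lm:lower}, its twin-width is at most four if and only if the original formula is satisfiable.
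This proves NP-hardness.
An algorithm with running time $2^{o(\sqrt{n/\log n})}$ would decide $3$-CNF formulas with $m$ clauses in time $2^{o(m)}$,
which contradicts the ETH by the Sparsification Lemma~\cite{ImpPZ01}.
\end{proof}

Theorem~\ref{thm:main} also implies that, unless $\mathrm{P}=\mathrm{NP}$,
the twin-width of planar graphs cannot be approximated in polynomial time within any constant factor smaller than $5/4$.
Our gadgets are tailored to the threshold four,
and we do not know the complexity of recognizing planar graphs with twin-width at most five or at most six.

\begin{thebibliography}{99}

\bibitem{BalGR24}
J.~Balab\'an, R.~Ganian and M.~Rocton: \emph{Computing twin-width parameterized by the feedback edge number},
in: 41st International Symposium on Theoretical Aspects of Computer Science (STACS), \emph{LIPIcs}, volume 289 (2024).

\bibitem{BerBD22}
P.~Berg\'e, \'E.~Bonnet and H.~D\'epr\'es: \emph{Deciding twin-width at most 4 is NP-complete},
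in: 49th International Colloquium on Automata, Languages, and Programming (ICALP), \emph{LIPIcs}, volume 229 (2022), article no.~18;
section numbers refer to arXiv:2112.08953.

\bibitem{BonKRTW22}
\'E.~Bonnet, E.~J. Kim, A.~Reinald, S.~Thomass\'e and R.~Watrigant: \emph{Twin-width and polynomial kernels},
Algorithmica \textbf{84} (2022), 3300--3337.

\bibitem{BonKTW22}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e and R.~Watrigant: \emph{Twin-width I: Tractable FO model checking},
Journal of the ACM \textbf{69} (2022), article no.~3.

\bibitem{DahJPSY94}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour and M.~Yannakakis: \emph{The complexity of multiterminal cuts},
SIAM Journal on Computing \textbf{23} (1994), 864--894.

\bibitem{GanR26}
R.~Ganian and M.~Rocton: \emph{Computing twin-width via treedepth and vertex integrity} (2026), arXiv:2606.20331.

\bibitem{HeaD05}
R.~A. Hearn and E.~D. Demaine: \emph{PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation},
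Theoretical Computer Science \textbf{343} (2005), 72--96.

\bibitem{HliJ22}
P.~Hlin\v{e}n\'y and J.~Jedelsk\'y: \emph{Twin-width of planar graphs is at most 8, and some related bounds} (2022), arXiv:2210.08620.

\bibitem{ImpPZ01}
R.~Impagliazzo, R.~Paturi and F.~Zane: \emph{Which problems have strongly exponential complexity?},
Journal of Computer and System Sciences \textbf{63} (2001), 512--530.

\bibitem{KraL22}
D.~Kr\'al' and A.~Lamaison: \emph{Planar graph with twin-width seven} (2022), arXiv:2209.11537.

\bibitem{Kuh26}
K.~K\"uhn: \emph{Treedepth is NP-hard on planar graphs of maximum degree 3} (2026), arXiv:2610.42033.

\bibitem{Lic82}
D.~Lichtenstein: \emph{Planar formulae and their uses}, SIAM Journal on Computing \textbf{11} (1982), 329--343.

\bibitem{SeyT94}
P.~D. Seymour and R.~Thomas: \emph{Call routing and the ratcatcher}, Combinatorica \textbf{14} (1994), 217--241.

\end{thebibliography}

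\end{document}
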